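\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\hY}{\widehat Y}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{The del Pezzo series of Calabi--Yau threefolds}
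\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinantal Calabi--Yau threefolds in the cascade of G.~and M.~Kapustka are smoothings of secant varieties of elliptic normal curves. We find the Hodge numbers of all such smoothings in codimension at least four. There are exactly $29$ possibilities, in degrees $20$, $27$ and $35$, and the determinantal threefolds account for three of them. We also extend the cascade of unprojections to most of the others.
\end{abstract}
\maketitle

\section{Introduction}

Calabi--Yau threefolds in this paper are smooth and projective over $\CC$, with $K_X=0$ and $h^1(\cO_X)=0$. Let $E\subset\PP^{d+1}$ be an elliptic normal curve of degree $d+2$. Its secant variety $\Sigma_d$ is a singular threefold of degree $(d+2)(d-1)/2$ with trivial dualizing sheaf. Gross and Popescu \cite{GP} noticed that the equations of its known deformations resemble those of a del Pezzo surface of degree $d$. For $d=3,4,5$ one gets the quintic, the intersection of two cubics and the Pfaffian threefold of degree $14$.

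The next three cases are the subject of the paper \cite{KK} of G.~and M.~Kapustka. They are given by the $3\times3$ minors of a $4\times4$ matrix, a partially symmetric $4\times5$ matrix and a symmetric $5\times 5$ matrix. They degenerate to $\Sigma_6$, $\Sigma_7$, $\Sigma_8$, which have equations of the same shape (see \cite{Fi}). In \cite{KK} their Hodge numbers are computed and they are joined by unprojections of del Pezzo surfaces. The threefold attached there to $\mathbb F_1$ has twelve singular points, and the unprojection in degree $9$ does not lead to a smooth threefold.

Our aim is to complete this series.

\begin{theo}\label{main}
Let $d\ge6$. A pair $(h^{1,1},h^{1,2})$ occurs for a smoothing of $\Sigma_d$, for some $E$, if and only if it is listed in Table \ref{list}. More precisely:
\begin{enumerate}
\item The pairs in the two middle columns occur for every $E$. Those in the last column occur only for curves with complex multiplication.
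\item All entries except the one for $\PP^1\times\PP^1$ are realized by simply connected threefolds.
\item The variety $\Sigma_6$ has exactly nine smoothing components.
\item For $d\geq9$ every small deformation of $\Sigma_d$ is again a secant variety.
\end{enumerate}
\end{theo}

\begin{table}[ht]
\caption{The series}\label{list}
\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline
$d$ & degree & in \cite{KK} & others, any $E$ & complex multiplication\\ \hline
$6$ & $20$ & $(2,34)$ & $(1,h)$, $24\le h\le31$ & \\ \hline
$7$ & $27$ & $(2,25)$ & $(2,16)$, $(2,20)$ & $(1,h)$, $1\le h\le 18$,\\
 & & & & $h\ne7,13,14,15$\\ \hline
$8$, $\PP^1\times\PP^1$ & $35$ & $(1,26)$ & & \\ \hline
$8$, $\mathbb F_1$ & $35$ & & $(2,2)$ & $(1,1)$\\ \hline
\end{tabular}
\end{table}

All these smoothings are arithmetically Gorenstein Calabi--Yau threefolds in $\PP^{d+1}$. The list of such threefolds in $\PP^7$ given in \cite{CGKK}, and conjectured there to be complete, has only the determinantal family in degree $20$. The first row adds eight families to it. The table also contains simply connected projective threefolds with $h^{1,1}=h^{1,2}=1$. Moishezon threefolds with these Hodge numbers were constructed by N.-H.~Lee (see \cite{Lee}). We do not count the components for $d=7,8$, and we make no claim about threefolds that do not degenerate to $\Sigma_d$.

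The cascade extends as follows.

\begin{theo}\label{cascade}
Take an entry of Table \ref{list} with $d=6$, or with $d=7$ and $h^{1,2}\ge4$. It is realized by smoothing a deformation $X$ of $\Sigma_d$ whose only singular point $P$ is the contraction of a smooth del Pezzo surface $D$ of degree $d$. The projection from $P$ maps $X$ birationally onto a deformation $X'\supset D$ of $\Sigma_{d-1}$. For $d=6$ the threefold $X'$ is Pfaffian. For $d=7$ it lies on one of the smoothing components of $\Sigma_6$.
\end{theo}

The proof gives a geometric reason for the analogy. Blowing up a smoothing of $\Sigma_d$ suitably along $E$ produces a fibration in del Pezzo surfaces of degree $d$ over $E$, which meets the resolution of $\Sigma_d$ along $E\times E$. Conversely, every smooth fibration of this kind comes from a smoothing. The fibrations are described by curves in $E\times E$, whose classes can be listed.

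We rely on the work of Pinkham \cite{Pi} and M\'erindol \cite{Me} on cones over elliptic curves. We also use the smoothing method of Kawamata and Namikawa \cite{KN}, in the form proved by Felten and Petracci \cite{FP}. Degenerate Calabi--Yau threefolds with two components meeting along an abelian surface were considered by Hulek and Ranestad \cite{HR}.

\section{Del Pezzo fibrations over $E$}

\subsection{}
Let $d\ge6$, $\Sigma=\Sigma_d$ and $L=\cO_E(1)$. The variety $\Sigma$ is normal, arithmetically Gorenstein and smooth outside $E$, and $\omega_\Sigma=\cO_\Sigma$ (see \cite[Prop.~1.3]{GP} and \cite{BH}). In particular $H^i(\cO_\Sigma(l))=0$ for $i=1,2$ and all $l$. So small deformations of $\Sigma$ are arithmetically Gorenstein subvarieties of $\PP^{d+1}$.

The secant lines form a $\PP^1$-bundle $\tS$ over $\Sym^2E$, which is the blow-up of $\Sigma$ along $E$. The exceptional divisor is $A=E\times E$, where $(p,q)$ is the point $p$ on the line $\overline{pq}$. Its conormal bundle is
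$$\cN=(L^{-1}\boxtimes L)(-2\,\mathrm{diag}).$$
A transversal slice of $\Sigma$ at $p\in E$ is the cone over $E$ embedded by $\cN_p=L(-2p)$, and $K_{\tS}=-A$.

We fix an origin of $E$ and regard $A$ as fibred over the first factor. For $a,c\in\ZZ$ and $b\in\End(E)\subset\CC$, let $[a,b,c]$ be the N\'eron--Severi class of a line bundle with the following restrictions. On $E\times\{q\}$ it has degree $a$. On $\{p\}\times E$ it has degree $c$ and equals $\mathrm{const}-bp$. Its Euler characteristic is
$$\chi=ac-|b|^2,$$
which is nonnegative for effective classes. If $c>0$, its direct image on $E$ has rank $c$ and degree $\chi$. The class of $\cN$ is $[-d-4,2,d]$.

We have $b_2(\tS)=3$, and a rational basis of $H^2(\tS)$ restricts to $[d+2,0,0]$, $[1,0,1]$, $[1,1,1]$. Hence the image of $H^2(\tS,\mathbb Q)$ in $H^2(A,\mathbb Q)$ is spanned by the classes with $b\in\ZZ$. The space $H^1(\tS)$ is pulled back from $E$ by $p+q$.

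\subsection{}
We recall the deformation theory of the slices.

\begin{theo}[\cite{Pi,Me}]\label{PM}
Let $C\subset\PP^{d-1}$ be an elliptic normal curve with $d\ge6$, and let $N=\cO_C(1)$. The first order deformations of the affine cone over $C$ have weight $0$ or $-1$. The former come from the modulus $j$ of $C$. Let $T$ be the space of the latter. The versal deformation is given by equations $F(x,s;j)=0$, homogeneous of degree two in $(x,s)$, where $s$ lies in a cone $B\subset T$ depending on $j$.

The scheme $B$ is the fine moduli space of surfaces $S\subset\PP^d$ having $C$ as section at infinity, up to translations of $\CC^d$. The origin corresponds to the cone. The other points correspond to del Pezzo surfaces $S\supset C$ with at most Du Val singularities, together with an isomorphism $N_{C/S}\simeq N$. Restriction of divisor classes to $C$ describes $\PP(B)$ as follows, holomorphically in $j$.
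\begin{enumerate}
\item For $d=6$ it is the Segre variety $\PP^1\times\PP^2\subset\PP^5$. The factors record the two classes of twisted cubics and the three classes of conics. These form divisors on $\Pic^3C$ and $\Pic^2C$, each with sum $N$.
\item For $d=7$ it is ruled by lines indexed by $\lambda\in\Pic^3C$. The surface is obtained by blowing up the plane $|\lambda|^\vee$ in a divisor $\gamma\in|3\lambda-N|$ of $C$.
\item For $d=8$ the same construction gives one component, isomorphic to $\Pic^3C$. The others are four lines, indexed by the classes $\kappa$ with $2\kappa=N$. They parametrize the quadrics containing $C\subset|\kappa|^\vee$. The two rulings of a quadric form a divisor on $\Pic^2C$ with sum $\kappa$.
\item For $d=9$ its points are the classes $\lambda$ with $3\lambda=N$. For $d\ge10$ it is empty.
\end{enumerate}
\end{theo}

We call the divisors in (1)--(3) the \emph{spectral divisors} of $S$. A point of multiplicity $i$ in one of them corresponds to a singularity $A_{i-1}$ of $S$. Since $H^2(S,T_S(-C))=0$, the scheme $B\setminus0$ is smooth and maps submersively to the product of the deformation spaces of the singularities of $S$. So the product $\delta$ of the discriminants of the spectral divisors is a reduced equation for the discriminant of the family of surfaces.

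For a family over a disc with smooth general fibre, Teissier's formula \cite{Te} gives
\begin{equation}\label{teissier}
\operatorname{ord}\delta=\mu(\text{special fibre})+\mu(\text{total space}),
\end{equation}
where $\mu$ is the sum of the Milnor numbers. It applies both to the surfaces and to the spectral divisors.

\subsection{}\label{types}
Apply Theorem \ref{PM} to the pairs $(E,\cN_p)$. We obtain a vector bundle $\cT$ on $E$ containing a bundle of cones. Let $\cS\subset H^0(E,\cT)$ be the scheme of sections of this bundle of cones.

A nonzero $s\in\cS$ defines a flat family $Y(s)\to E$ of del Pezzo surfaces, with cones over the zeros of $s$. It contains $A$ with normal bundle $\cN$ and is smooth along $A$. By adjunction $K_{Y(s)}=-A$. The spectral divisors sweep out curves in $E\times E$. We now describe these \emph{spectral curves}, including vertical components at the zeros of $s$. We write $\chi$ for the sum of $\chi(\cO(\Gamma))$ over the spectral curves $\Gamma$.

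\smallskip
\emph{Type $\mathrm I_m$: blown up planes, $d=7,8$.} We have $\lambda(p)=\lambda_0-mp$ with $m\in\End(E)$. Let $\Lambda$ be a line bundle on $A$ inducing $\lambda$, and let $V$ be its direct image. Then $A$ is anticanonical in the $\PP^2$-bundle defined by $V$. Its normal bundle $\Lambda^3\otimes\det V^{-1}$ has class $[|m|^2,3m,9]$. Blowing up a curve $\Gamma\subset A$ subtracts $\Gamma$ from the normal bundle. Thus the sections $s$ with given $\lambda$ are the sections of $\Lambda^3\otimes\det V^{-1}\otimes\cN^{-1}$. The zero divisor is the spectral curve, and
\begin{equation}\label{gamma}
\begin{gathered}
\Gamma\equiv[\,|m|^2+d+4,\ 3m-2,\ 9-d\,],\\
\chi=(9-d)(d+4)-4+6\tr m-d|m|^2 .
\end{gathered}
\end{equation}

If $\chi>0$, every $\lambda_0$ gives a space of sections of dimension $\chi$. If $\chi=0$, the class is primitive, as we shall see in Sections \ref{seven} and \ref{eight}. It is then the class of an elliptic curve. Changing $\lambda_0$ translates $\Lambda^3\otimes\det V^{-1}$, whose class is pulled back by $3q+mp$ and is not proportional to $\Gamma$. So in this case a finite nonempty set of $\lambda_0$ gives sections.

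\smallskip
\emph{Type $\mathrm{II}_k$: $d=6$.} Here $\cT=V_2\otimes V_3$, where $V_i$ is the direct image of a line bundle of class $[*,2,i]$. We can write $s=u\otimes v$ with $u\in H^0(V_2\otimes G)$ and $v\in H^0(V_3\otimes G^{-1})$ for some $G\in\Pic E$. This involves distributing the zeros of $s$ between $u$ and $v$. The sections $u,v$ define the spectral curves $\Gamma_2,\Gamma_3$, and their Euler characteristics satisfy $3\chi_2+2\chi_3=\deg\cT$.

To find this degree, perform the previous construction with $d=6$, $m=1$ and a general $\Gamma$ of class \eqref{gamma}. Both classes of cubics vary as $-p$, so $\chi_2=0$. The classes of conics are $\lambda-q$ with $(p,q)\in\Gamma$, so $\chi_3=\chi(\cO(\Gamma))=32$. Hence $\deg\cT=64$, and in general
\begin{equation}\label{six}
\Gamma_2\equiv[k+2,2,2],\qquad \Gamma_3\equiv[12-k,2,3],\qquad \chi_2=2k,\quad\chi_3=32-3k,
\end{equation}
with $0\le k\le10$. For $k>0$ the bundle $G$ moves in a one-dimensional family. For $k=0$ it is unique, and $\Gamma_2$ moves in a pencil of pairs of parallel sections.

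\smallskip
\emph{Type $\mathrm{III}$: quadrics, $d=8$.} Each of the four classes $\kappa$ is induced by a line bundle $\Lambda$ of class $[0,1,4]$. Its direct image $V$ has degree $-1$. The bundle $Q\subset\Sym^2V$ of quadrics containing the curve has rank $2$ and degree $-5+4=-1$. In the family of quadrics given by a line subbundle $M\subset Q$, the normal bundle of $A$ is $\Lambda^2\otimes\det V^{-1}\otimes M$. This expression equals $\cN$ for one line bundle $M$, of degree $-13$. So $s$ is a section of $Q\otimes M^{-1}$, and $\chi=\deg(Q\otimes M^{-1})=25$.

\smallskip
The sections of type $\tau$ form a closed subset $\PP\cS_\tau\subset\PP\cS$. There are finitely many types, since $\chi\geq0$. Table \ref{tab} collects the dimensions found above and defines a number $\rho_\tau$.

\begin{table}[ht]
\caption{The types}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}\hline
$\tau$ & $\chi=\chi_\tau$ & $\dim\PP\cS_\tau$ & $\rho_\tau$\\ \hline
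$\mathrm I_m$, $m\in\ZZ$ & \eqref{gamma} & $\chi$ & $2$\\
$\mathrm I_m$, $m\notin\ZZ$ & \eqref{gamma} & $\chi$ & $1$\\
$\mathrm{II}_0$ & $32$ & $\chi$ & $2$\\
$\mathrm{II}_k$, $k>0$ & $32-k$ & $\chi-1$ & $1$\\
$\mathrm{III}$ & $25$ & $\chi-1$ & $1$\\ \hline
\end{tabular}
\end{table}

The discriminant $\delta$ is a section of a line bundle $\mathcal D$ on $E$ of degree $\sum\Gamma^2=2\chi$. If $s$ has no zeros and the spectral curves are reduced, then \eqref{teissier} shows that over each point of $E$ they have the same total Milnor number as $Y(s)$. In particular, if they are smooth, then $Y(s)$ is smooth and has Euler number
\begin{equation}\label{eY}
e(Y(s))=-2\chi .
\end{equation}

\begin{lemm}\label{member}
A line bundle of class $[a,b,c]$ with $c\in\{2,3\}$ and $\chi>0$ has a smooth connected member, unless there are an elliptic curve $C$ and homomorphisms $x,y\colon C\to E$ with
$$\deg(cx+by)+\chi\deg y=c .$$
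In particular it has such a member if $\chi>c$.
\end{lemm}
\begin{proof}
An ample line bundle on an abelian surface has a smooth member unless it has degree one on some elliptic curve \cite[Ch.~10]{BL}. Since $c[a,b,c]=[|b|^2,cb,c^2]+[\chi,0,0]$, the left hand side is $c$ times the degree of the pull-back by $(y,x)\colon C\to A$. Finally, $y=0$ is impossible because $c^2$ does not divide $c$.
\end{proof}

\section{Smoothings}

\subsection{}
Let $\cK$ be the Kuranishi space of $\Sigma$. The secant varieties form a smooth curve $J\subset\cK$, parametrized by the modulus of the slices.

Near $p\in E$ choose a function $z$ that restricts to a coordinate on a disc $U\subset E$. It turns a deformation of $\Sigma$ over a base $R$ into a deformation of the slice over $U\times R$. The latter is induced by functions $(j,\sigma)$ on $U\times R$, where $\sigma$ takes values in $B$. Over $J$ we have $\sigma=0$. For a first order deformation, $\sigma$ describes the induced deformation of weight $-1$ of the normal cone of $E$, so it does not depend on the choices. This defines a linear map $T_0\cK\to H^0(E,\cT)$.

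\begin{lemm}\label{kernel}
The kernel of this map is $T_0J$.
\end{lemm}
\begin{proof}
A deformation in the kernel is locally a family of cones. The locus of vertices is defined by a Fitting ideal of the sheaf of relative differentials. Blowing it up we obtain a deformation of the pair $(\tS,A)$. This determines the original deformation, because $\Sigma$ has depth two along $E$. So it suffices to show that
$$H^1(T_{\tS}(-\log A))=H^1(\Omega^2_{\tS}(\log A))=\operatorname{Gr}^2_FH^3(\tS\setminus A)$$
has dimension one.

The image of $H^3(\tS)$ in $H^3(A)$ contains the products of $(p+q)^*H^1(E)$ with $[1,0,0]$ and $[0,0,1]$. These span $H^3(A)$. Both spaces have dimension four, so the restriction is bijective. By duality the Gysin map $H^1(A)\to H^3(\tS)$ is bijective. Thus $H^3(\tS\setminus A)$ is the Tate twist of the orthogonal complement of $H^2(\tS)$ in $H^2(A)$. This complement has $h^{1,1}=4-3=1$.
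\end{proof}

Let $\tK$ be the blow-up of $\cK$ along $J$. On it we can divide $\sigma$ by a local equation of the exceptional divisor. The quotient still satisfies the homogeneous equations of $B$. By Lemma \ref{kernel},
\begin{equation}\label{fibre}
\text{the fibre of $\tK$ over $0\in\cK$ is a closed subscheme of $\PP\cS$.}
\end{equation}

Let $\cX\to\Delta$ be a deformation of $\Sigma$ over a disc, not contained in $J$. Its lift to $\tK$ passes through a point $[s]\in\PP\cS$, and we call $s$ the \emph{leading term} of $\cX$. Locally on $E$ we have
\begin{equation}\label{lead}
\sigma(z,t)=t^a s_1(z,t),\qquad s_1(z,0)=s(z).
\end{equation}
The local ideals $(x,t^a)$ glue, since they are generated by $t^a$ and a Fitting ideal. Let $\cY\to\cX$ be the blow-up of this ideal. In the chart $x=t^ay$ it is given by $F(y,s_1;j)=0$. Its special fibre is $\tS\cup_AY(s)$, and along $A$ it has local equation $\xi\eta=t^a$.

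\subsection{}
We now reverse this construction. Assume that $Y(s)$ has isolated singularities. Call a crepant resolution $\hY\to Y(s)$ \emph{admissible} if some relatively ample line bundle restricts on $A$ to a class with $b\in\ZZ$. If $Y(s)$ is smooth, the identity is admissible.

\begin{propo}\label{glue}
Let $\hY\to Y(s)$ be admissible. There is a projective semistable family $\widehat\cY\to\Delta$ with special fibre $\tS\cup_A\hY$ whose other fibres $\hX_t$ are Calabi--Yau threefolds. It has a birational morphism $\pi$ onto a deformation $\cX$ of $\Sigma$ with leading term $s$. The curves contracted by $\hX_t\to X_t$ specialize into the exceptional locus of $\hY\to Y(s)$. Moreover,
\begin{equation}\label{betti}
e(\hX_t)=e(\hY),\qquad b_2(\hX_t)=b_2(\hY)+2-r,
\end{equation}
where $r$ is the rank of $H^2(\tS)\oplus H^2(\hY)\to H^2(A)$.
\end{propo}
\begin{proof}
Put $X_0=\tS\cup_A\hY$. The two normal bundles of $A$ are inverse to each other, and $A$ is anticanonical on both sides. So $X_0$ is $d$-semistable with trivial dualizing sheaf.

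Let $\pi\colon X_0\to\Sigma$ be the morphism contracting $\hY$ to $E$. Consider the sequence
$$0\to\omega_{\tS}\to\cO_{X_0}\to\cO_{\hY}\to0 .$$
The Grauert--Riemenschneider theorem and the equality $R\pi_*\cO_{\hY}=\cO_E$ give $R\pi_*\cO_{X_0}=\cO_\Sigma$. In particular $H^1(\cO_{X_0})=H^2(\cO_{X_0})=0$.

The map $\Pic^0\tS\times\Pic^0\hY\to\Pic^0A$ is onto. Hence a power of the line bundle in the definition of admissibility extends to $X_0$. The bundles $\cO_{\tS}(-A)$ and $\cO_{\hY}(A)$ also glue. A suitable combination of these two bundles with $H=\pi^*\cO(1)$ is ample, so $X_0$ is projective.

By \cite[Cor.~1.2]{FP}, a proper $d$-semistable normal crossing variety with trivial dualizing sheaf has unobstructed log smooth deformations over $\CC[[t]]$. So $X_0$ has a formal semistable smoothing. All line bundles extend to it. By Grothendieck's existence theorem and Artin approximation we obtain a projective family $\widehat\cY\to\Delta$ with smooth total space. Its canonical bundle is trivial, and the fibres $\hX_t$ are Calabi--Yau threefolds.

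The positive powers of $H$ have no higher cohomology on $X_0$. So the section ring of $H$ on $\widehat\cY$ is a flat deformation of the coordinate ring of $\Sigma$. This defines $\pi\colon\widehat\cY\to\cX$. The divisor $-\hY$ is trivial on $\hX_t$. It is positive on every curve of $X_0$ contracted by $\pi$, except for the curves contracted in $Y(s)$, on which it is zero. This proves the assertion about curves.

By relative Kawamata--Viehweg vanishing, $R^1\pi_*\cO(-l\hY)=0$ for $l\ge0$. So the graded ring of the filtration $\pi_*\cO(-l\hY)$ is the anticanonical ring of $Y(s)$ over $E$. It is generated in degree one. Hence $Y(s)$ is the exceptional divisor of the blow-up of $E$ in $\cX$. Its general fibre is not a cone, so $a=1$ in \eqref{lead} and the leading term is $s$.

The formula for $e$ holds because $e(\tS)=e(A)=0$. The map $H^1(\tS)\oplus H^1(\hY)\to H^1(A)$ is bijective. The weight spectral sequence therefore identifies $H^2(\hX_t)$ with the middle cohomology of
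$$H^0(A)\hookrightarrow H^2(\tS)\oplus H^2(\hY)\to H^2(A).\qedhere$$
\end{proof}

\begin{rema}\label{anya}
The formulas \eqref{betti} hold for every smoothing whose leading term $s$ has $Y(s)$ smooth. Indeed, the topology of the general fibre of the blow-up $\cY$ does not depend on the exponent $a$.
\end{rema}

\begin{coro}\label{exist}
Suppose that a general section of type $\tau$ has smooth spectral curves. Then it is the leading term of a smoothing with
$$h^{1,1}=\rho_\tau,\qquad h^{1,2}=\rho_\tau+\chi_\tau .$$
This smoothing is simply connected if $\tau\ne\mathrm{III}$. Every point of $\PP\cS_\tau$ lies on the strict transform in $\tK$ of a smoothing component with these Hodge numbers.
\end{coro}
\begin{proof}
Apply Proposition \ref{glue} to $Y=Y(s)$. We have $h^{2,0}(Y)=0$, and the fibres over $E$ are irreducible. So $b_2(Y)-1$ is the rank of the monodromy invariant part of the Picard group of a fibre. The spectral curves are connected, except for $\Gamma_2$ in type $\mathrm{II}_0$. Thus $b_2(Y)=3$ in types $\mathrm I_m$ and $\mathrm{II}_0$, and $b_2(Y)=2$ otherwise. We have $r=4$ in type $\mathrm I_m$ with $m\notin\ZZ$, and $r=3$ otherwise. The Hodge numbers follow from \eqref{eY} and \eqref{betti}. The last assertion holds because $\cK$ has finitely many components.

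The threefold $X_t$ is glued from $\tS\setminus A$ and $Y\setminus A$ along a circle bundle over $A$. If $\tau\neq\mathrm{III}$, a line in a fibre of $Y$ meets $A$ once, so the circle is contractible in $Y\setminus A$. By van Kampen's theorem $\pi_1(X_t)$ is then the quotient of $\pi_1(A)$ by the kernels of $p_*$ and $(p+q)_*$. This group is trivial.
\end{proof}

\subsection{}
The leading term of an arbitrary smoothing may have zeros, and its spectral curves may be nonreduced. The next three results control this situation.

\begin{propo}\label{euler}
The leading term $s$ of a smoothing $\cX\to\Delta$ is of some type $\tau$ with $e(X_t)=-2\chi_\tau$. If $d=8$ and $\tau=\mathrm I_m$, then $\chi_\tau=0$.
\end{propo}
\begin{proof}
Around each $p\in E$ choose a presentation \eqref{lead} on a disc $U$ such that $s$ has no zero on $U\setminus p$. A zero of $s_1$ gives a slice of embedding dimension $d$. As $X_t$ is smooth, $s_1$ has no zeros with $t\ne0$.

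For $d=6$ we write $s_1=u_1\otimes v_1$, using unique factorization in $\CC\{z,t\}$. Setting $t=0$ distributes the zeros of $s$ and so fixes a type $\mathrm{II}_k$. After multiplication by units, $u_1$ and $v_1$ restrict to the global sections $u$ and $v$. In type $\mathrm I_m$ the class $\lambda$ is a meromorphic map from $U\times\Delta$ to a family of elliptic curves, hence is holomorphic. So $s_1$ is a section of a bundle of rank $9-d$. For $d=8$ its zero locus is a divisor contained in $t=0$ and not containing it, hence is empty. Then $\Gamma$ is a section of $A\to E$ and $\chi=0$.

In all cases the spectral curves extend over $U\times\Delta$, and so does $\delta$. The general slice of $X_t$ is smooth, so we can write $\delta=t^l\delta_1$ with $\delta_1(z,0)\not\equiv0$. By \eqref{teissier}, the function $z$ has $\mu_p=\operatorname{ord}_p\delta_1(z,0)$ critical points on the Milnor fibre of $\cX$ at $p$, counted with multiplicity. Its smooth fibres have Euler number $12-d$. So the Milnor fibre has Euler number $12-d-\mu_p$. Since $e(E)=e(\Sigma\setminus E)=0$, we obtain
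$$e(X_t)=-\sum_p\mu_p .$$

It remains to show that the functions $\delta_1(z,0)$ glue to a section of $\mathcal D$. This is clear if the general fibre of $Y(s)$ is smooth, for then $l=0$. Otherwise that fibre has only $A_1$ singularities, because a triple section in $\Gamma_3$ would make $2$ divisible by $3$ in $\End(E)$. Over a general point of $E$, the blow-up $\cY$ has equations $\xi\eta=w^2+f_i(z,t)$ at these singularities. The function $\delta$ is $\prod f_i$ times a unit, whose restriction to $t=0$ depends only on $s$ and on the coordinates chosen on $Y(s)$.

The first nonzero coefficient of $f_i$ as a series in $t$ is the first nonzero Kodaira--Spencer class of $\cY$ in $\mathcal Ext^1(\Omega_{Y(s)},\cO)$. It does not depend on the trivialization to lower order, since in characteristic zero the infinitesimal automorphisms of a trivial family lift to higher order. In particular it does not depend on the extension of $z$ to $\cX$. So the local holomorphic sections $\delta_1(z,0)$ of $\mathcal D$ agree at general points, and they glue.
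\end{proof}

\begin{propo}\label{bound}
Let $Z\subset\cK$ be a smoothing component with Hodge numbers $(\rho,\rho+\chi)$. There is a type $\tau$ with $\chi_\tau=\chi$ and $\rho\le\rho_\tau$ such that the strict transform $\widetilde Z$ contains a subvariety of $\PP\cS_\tau$ of codimension at most $\rho_\tau-\rho$.
\end{propo}
\begin{proof}
By openness of versality $\dim Z\ge\rho+\chi$. So the exceptional divisor $W\subset\widetilde Z$ has pure dimension at least $\rho+\chi-1$. Let $W_0$ be a component of the fibre of $W\to J$ over $0$. Then $\dim W_0\ge\rho+\chi-2$. By curve selection, each point of $W_0$ is the leading term of a smoothing in $Z$. Proposition \ref{euler} shows that $W_0\subset\PP\cS_\tau$ for a type with $\chi_\tau=\chi$.

Suppose that $\tau=\mathrm I_m$ with $m\notin\ZZ$. Along an arc in $W$ starting on $W_0$, the maps $\lambda$ vary holomorphically, so the endomorphism $m$ deforms with the curve. Hence the arc is constant in $J$. In this case $W_0$ is a component of $W$, and $\dim W_0\ge\rho+\chi-1$. The assertion now follows from Table \ref{tab}.
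\end{proof}

\begin{lemm}\label{smooth}
Let $s$ be of type $\tau$, and assume one of the following.
\begin{enumerate}
\item $\tau=\mathrm{II}_k$ with $k\ge2$, and $s$ has no zeros.
\item $\tau=\mathrm{II}_0$, or $d=7$ and $\tau=\mathrm I_m$ with $m\in\ZZ$ and $\chi>0$. The zero divisor of $s$ has degree at most one.
\end{enumerate}
If a component of $\tK$ of dimension at least $\rho_\tau+\chi_\tau$ passes through $[s]$, then $\tK$ is smooth at $[s]$.
\end{lemm}
\begin{proof}
The fibre in \eqref{fibre} is cut out locally by two equations. So the embedding dimension of $\tK$ at $[s]$ is at most $\dim T_s\cS+1$. We have $T_s\cS\subset H^0(\cT_s)$, where $\cT_s\subset\cT$ is the subbundle whose general fibre is the tangent space to $B$ at $s(p)$. It suffices to show that $h^0(\cT_s)\le\rho_\tau+\chi_\tau-1$.

Let $n$ be the number of zeros of $s$. For $d=6$ the section $u$ has no zeros. So $\cT_s$ contains $V_3\otimes G^{-1}$, which has $32-3k$ sections, and the quotient is a line bundle of degree $2k+n$. This gives at most $32-k$ sections in case (1) and at most $33$ in case (2). For $d=7$ the bundle $\cT_s$ contains the rank two bundle given by $\lambda$, which has $\chi$ sections. The quotient records the variation of $\lambda$ and is isomorphic to the line subbundle spanned by $s$. It has degree $n\le1$, hence at most one section.
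\end{proof}

\section{Del Pezzo of degree 6}

\begin{theo}\label{th6}
For every $E$ the variety $\Sigma_6$ has exactly nine smoothing components $Z_0,Z_2,\dots,Z_9$. The Hodge numbers are $(2,34)$ on $Z_0$ and $(1,33-k)$ on $Z_k$ for $k\geq2$.
\end{theo}
\begin{proof}
For $k=0$ and $2\le k\le9$ the general spectral curves \eqref{six} are smooth, by Lemma \ref{member} and the description of $\Gamma_2$ for $k=0$. Corollary \ref{exist} gives components $Z_k$ with the stated Hodge numbers and with $\widetilde Z_k\supset\PP\cS_{\mathrm{II}_k}$.

Let $Z$ be any smoothing component, and let $\mathrm{II}_k$ be the type given by Proposition \ref{bound}. If $k>0$, then $\rho=1$ and $\widetilde Z\supset\PP\cS_{\mathrm{II}_k}$. For $2\le k\le9$, Lemma \ref{smooth} at a general point gives $Z=Z_k$.

If $k=0$, then $\widetilde Z$ contains a subvariety of $\PP\cS_{\mathrm{II}_0}$ of codimension at most one. Vanishing on a given divisor of degree two imposes six conditions on $v$. So this subvariety contains a section with at most one zero, and Lemma \ref{smooth} gives $Z=Z_0$.

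If $k=1$, then $\Gamma_2$ consists of two parallel sections and a vertical fibre. A general $s$ has exactly one zero. Moving this zero from $u$ to $v$ shows that $s$ is also of type $\mathrm{II}_0$. Lemma \ref{smooth} gives $Z=Z_0$, which contradicts $\rho=1$.

Finally, let $k=10$ and let $s$ be general. By Lemma \ref{smooth}, $\widetilde Z$ is the only component through $[s]$. The curve $\Gamma_2$ is smooth and connected, while $\Gamma_3\equiv2[1,1,1]+[0,0,1]$ is a chain of three sections. So $Y(s)$ has two nodes. The three classes of conics are monodromy invariant. The middle one has degree $\pm1$ on the exceptional curves of both nodes, so it defines an admissible small resolution $\hY$. Here $b_2(\hY)=4$ and $r=3$.

Proposition \ref{glue} gives threefolds $X_t$ with two nodes and with $b_2(\hX_t)=3$. They lie on $Z$, so they have a smoothing with $b_2=1$. In a conifold transition $b_2$ drops by the rank of the span of the exceptional curves. Hence the two curves are linearly independent in $H_2(\hX_t)$. But a smoothing requires a linear relation between them, by Friedman's theorem \cite{Fr}. So $k=10$ does not occur.
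\end{proof}

\section{Del Pezzo of degree 7}\label{seven}

By \eqref{gamma} we have $\chi=18+6\tr m-7|m|^2$. The integers with $\chi\ge0$ are $m=0,1,2$, and they give $\chi=18,23,14$. For $m\notin\ZZ$ we have $(\tr m)^2<4|m|^2$. Then $\chi\geq 0$ forces $|m|^2\le6$, and the solutions are the following.
$$
\begin{array}{c|cccccccccccccc}
\tr m&4&3&2&1&0&-1&4&3&2&1&0&3&2&1\\
|m|^2&6&5&4&3&2&1&5&4&3&2&1&3&2&1\\ \hline
\chi&0&1&2&3&4&5&7&8&9&10&11&15&16&17
\end{array}
$$

\begin{theo}\label{th7}
The Hodge numbers of a smoothing of $\Sigma_7$ are $(2,20)$, $(2,25)$, $(2,16)$ or $(1,\chi+1)$ with $\chi$ in the above list. The first three occur for every $E$. Each of the others requires that $\End(E)$ contain the corresponding $m$, and occurs for $E=\CC/\ZZ[m]$.
\end{theo}
\begin{proof}
For existence it suffices, by Corollary \ref{exist}, to find a smooth $\Gamma$. For $\chi\ge3$ we use Lemma \ref{member}. For $\chi=0$ the class $[17,3m-2,2]$ is primitive, so $\Gamma$ is an elliptic curve.

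For $\chi=1,2$ let $\End(E)=\ZZ[m]$ and $b=3m-2$, and suppose that $\deg(2x+by)+\chi\deg y=2$. If $\chi=2$, then $y$ is an isomorphism and $b\in2\ZZ[m]$, which is false. If $\chi=1$, then $|b|^2$ is odd, so $\deg y=2$ and $by=-2x$ cannot both hold. Thus $y$ is an isomorphism and $m$ is congruent to a unit modulo $2$. This is false as well, since $\ZZ[m]$ has discriminant $-11$ and its units are $\pm1$.

Conversely, by Proposition \ref{bound} we only have to exclude $\rho=1$ for $m\in\ZZ$. In that case $\widetilde Z$ contains a subvariety of $\PP\cS_{\mathrm I_m}$ of codimension at most one. As $\chi\ge14$, vanishing on a given divisor of degree two imposes four conditions. So the sections with at least two zeros have codimension two, and $\widetilde Z$ passes through a section with at most one zero. By Corollary \ref{exist} and Lemma \ref{smooth}, the only component through that point has $\rho=2$.
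\end{proof}

\section{Del Pezzo of degree $\ge8$}\label{eight}

\begin{theo}\label{th8}
The Hodge numbers of a smoothing of $\Sigma_8$ are $(1,26)$, $(2,2)$ or $(1,1)$. The first two occur for every $E$, and the last one occurs exactly for $E=\CC/\ZZ[i]$. For $d\ge9$ we have $\cK_{\mathrm{red}}=J$.
\end{theo}
\begin{proof}
Type $\mathrm{III}$ occurs and gives only $(1,26)$, by Lemma \ref{member}, Corollary \ref{exist} and Proposition \ref{bound}.

In type $\mathrm I_m$, Proposition \ref{euler} requires
$$\chi=8+6\tr m-8|m|^2=0 .$$
So $\tr m=4l$ and $|m|^2=3l+1$ for an integer $l$. The inequality $(\tr m)^2\le4|m|^2$ leaves $l=0,1$, that is, $m=\pm i$ or $m=2$. In these cases $\Gamma$ is a section of $A\to E$ and $Y(s)$ is smooth. By Corollary \ref{exist} and Remark \ref{anya}, smoothings exist and all have Hodge numbers $(1,1)$ and $(2,2)$ respectively.

For $d=9$ a nonzero $s\in\cS$ would give a map $\lambda$ with $3\lambda(p)=L(-2p)$. Then $3m=2$ in $\End(E)$, which is impossible. For $d\ge10$ the set $\PP(B)$ is empty. In both cases \eqref{fibre} shows that $\tK$ is empty.
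\end{proof}

Theorems \ref{th6}, \ref{th7}, \ref{th8} and Corollary \ref{exist} prove Theorem \ref{main}.

\begin{rema}
For $d=8$ a section of type $\mathrm I_1$ has twelve zeros. This agrees with the twelve cones over $\mathbb F_1$ on the double-symmetric determinantal threefold of \cite{KK}.
\end{rema}

\section{The cascade}

\begin{proof}[Proof of Theorem \ref{cascade}]
Let $\tau$ be $\mathrm{II}_k$ with $k=0$ or $2\le k\le8$, or let $d=7$ and $\tau=\mathrm I_m$ with $\chi\ge3$. If $m\notin\ZZ$, take $E=\CC/\ZZ[m]$.

Subtract a vertical fibre from the class of $\Gamma_3$, respectively $\Gamma$. This lowers $\chi$ by $3$, respectively $2$. The new class has a smooth connected member by Lemma \ref{member}. For $d=7$ and $\chi=3,4$ this is checked as in Theorem \ref{th7}, the discriminants being $-11$ and $-8$. We obtain a smooth del Pezzo fibration $Y_0\to E$ in which the normal bundle of $A$ is $\cN$ twisted by one fibre.

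Let $\hY$ be the blow-up of $Y_0$ along $\{p_0\}\times E$, where the fibre over $p_0$ is smooth. Let $D$ be the strict transform of this fibre. The normal bundle of $A$ in $\hY$ has the class of $\cN$. This class is nondegenerate, so after a translation of $A$ the bundle equals $\cN$. Contracting $D$ gives $Y(s)$ for a section $s$ of type $\tau$ with one simple zero. The resolution $\hY\to Y(s)$ is admissible.

Apply Proposition \ref{glue}. Since $H^0(K_D)=H^1(K_D)=0$, the surface $D$ deforms uniquely to $\hX_t$. Its deformation, which we also call $D$, is the exceptional locus of $\hX_t\to X=X_t$. Let $P$ be its image.

If $\rho_\tau=2$, then $X$ lies on a smoothing component with the required Hodge numbers, by Corollary \ref{exist} and Lemma \ref{smooth}. If $\rho_\tau=1$, then \eqref{betti} gives $b_2(\hX_t)=2$, so the contraction is primitive. It also gives $h^{1,2}(\hX_t)=31-k$ for $d=6$, and $h^{1,2}(\hX_t)=\chi$ for $d=7$. By \cite[\S3]{KK1}, the Kuranishi space of the image of such a contraction is the product of that of the singularity with a smooth germ. Its smoothings have Picard number one less. They raise $h^{1,2}$ by one for $d=7$, and by one and by two on the two components for $d=6$. This gives $(1,\chi+1)$ for $d=7$, and all the pairs $(1,24),\dots,(1,31)$ for $d=6$.

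Let $X'_t\subset\PP^d$ be the projection of $X_t$ from $P$. It contains $D$, which is the projectivized tangent cone at $P$. The Hilbert polynomial of $\Sigma_d$ is
$$P_d(l)=\deg\Sigma_d\cdot\frac{l^3-l}{6}+(d+2)l .$$
Forms of degree $l$ map onto $\cO_{X,P}/\mathfrak m^l$, and those coming from $\PP^d$ map to zero. Hence the Hilbert polynomial of $X'_t$ is at most
$$P_d(l)-\sum_{i<l}\Bigl(1+d\,\frac{i(i+1)}2\Bigr)=P_{d-1}(l).$$
The flat limit of $X'_t$ contains the projection of $\Sigma_d$ from $p_0$, which is $\Sigma_{d-1}$. So it equals $\Sigma_{d-1}$. The projection is birational because $\deg X'_t=\deg X_t-d$. For $d=6$ the threefold $X'_t$ is arithmetically Gorenstein of codimension three, hence Pfaffian by the Buchsbaum--Eisenbud theorem.

Let $d=7$. On the normal cones of $E$ in the two families, the projection induces the projection of the general fibre of $Y(s)$ from the point $q=p_0$. So the leading term $s'$ of the family $X'_t$ is obtained by blowing up this point in each fibre. Its two classes of cubics vary as $-mp$ and $(m-2)p$. The curve that is blown up in the $\PP^2$-bundle now has class $[|m|^2+10,3m-2,3]$. The horizontal parts of the spectral curves of $s'$ therefore have
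$$\chi_2=4|m-1|^2,\qquad\chi_3=32-6|m-1|^2 .$$
Since $3\chi_2+2\chi_3=64$, the section $s'$ has no zeros. It is of type $\mathrm{II}_k$ with $k=2|m-1|^2\in\{0,2,4,6\}$. By Lemma \ref{smooth}, the threefold $X'_t$ lies on $Z_k$.
\end{proof}

\end{document}
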